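# Zeros of polynomial powers under the heat flow: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höfert, Jalowy and Kabluchko proved that the zeros of a heat-evolved polynomial power have a limiting distribution, and they described it. We give a short, self-contained proof that uses neither the saddle point method nor Morse theory. The upper bound on the polynomials is the triangle inequality for a contour integral. The lower bound is the triangle inequality for the reciprocal integrand on a crossing contour. The two bounds match for the same reason that the game of Hex cannot end in a draw.

## 1. The theorem

Let $P(u)=\prod_{j=1}^d(u-\lambda_j)^{\alpha_j}$ have degree $\alpha$, where the $\lambda_j\in\mathbb C$ are distinct. For $t\in\mathbb C$ and $n\ge1$ put
$$p_j=\frac{\alpha_j}{\alpha},\qquad N=\alpha n,\qquad s=\frac tN,\qquad H=e^{-\frac s2\partial^2},\qquad q_n=H(P^n).$$
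The polynomial $q_n$ is monic of degree $N$. Let $\mu_{n,t}$ be the empirical distribution of its zeros.

**Saddle points.** For $t\ne0$ define
$$G(z,u)=\sum_jp_j\log|u-\lambda_j|+\operatorname{Re}\frac{(u-z)^2}{2t},\qquad T(u)=u+t\sum_j\frac{p_j}{u-\lambda_j},$$
and $\Pi(u)=\prod_j(u-\lambda_j)$. With $u=x+iy$ we have
$$G_x-iG_y=\frac{T(u)-z}{t}.\tag{1}$$
The *saddle points* of $G(z,\cdot)$ are therefore the roots of $\Pi(u)(T(u)-z)$. This is a monic polynomial of degree $d+1$ that does not vanish at any $\lambda_j$. Its roots are simple unless $z$ lies in the finite set $B=T(\{T'=0\})$.

The *height* of a saddle point $u$ is $G(z,u)$. Let $\mathcal D_t$ be the set of $z\notin B$ for which the $d+1$ heights are distinct.

**Paths.** Let $t>0$. All paths are piecewise $C^1$.

- A *vertical path* $\gamma$ consists of a vertical ray arriving from below, a compact piece, and a vertical ray leaving upwards.
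- A *horizontal path* $\beta$ consists of a horizontal ray arriving from the left, a compact piece, and a horizontal ray leaving to the right. It must avoid the $\lambda_j$.

As $u\to\infty$, we have $G=-|u|^2/(2t)+O(|u|)$ on $\gamma$ and $G=|u|^2/(2t)+O(|u|)$ on $\beta$, locally uniformly in $z$. Hence
$$M_\gamma(z)=\max_{u\in\gamma}G(z,u),\qquad L_\beta(z)=\min_{u\in\beta}G(z,u)$$
are finite and continuous in $z$.

**Theorem.**

**(a)** *For every $t\in\mathbb C$, the measures $\mu_{n,t}$ converge weakly to a compactly supported probability measure $\mu_t$, which is singular with respect to Lebesgue measure. If $t=|t|e^{i\theta}$, then $\mu_t$ is the image under $z\mapsto e^{i\theta/2}z$ of the limit measure for $P(e^{i\theta/2}\,\cdot)$ at time $|t|$.*

*Now let $t>0$, and put $U_t(z)=\int\log|z-\xi|\,d\mu_t(\xi)$ and $m_t(z)=\int(z-\xi)^{-1}d\mu_t(\xi)$.*

**(b)** *For every $z\in\mathbb C$,*
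$$U_t(z)=\inf_\gamma M_\gamma(z)=\sup_\beta L_\beta(z),\tag{2}$$
*and this number is the height of a saddle point.*

**(c)** *For $z\in\mathcal D_t$, let $u_t^*(z)$ be the unique saddle point of that height. Then*
$$U_t(z)=G(z,u_t^*(z)),\qquad m_t(z)=\frac{z-u_t^*(z)}t=\sum_j\frac{p_j}{z-tm_t(z)-\lambda_j}.$$

**(d)** *The support of $\mu_t$ is covered by finitely many real-analytic arcs and their endpoints, all lying in $\mathbb C\setminus\mathcal D_t$.*

### Previous work

Parts (a), (c) and (d) are the main result of Höfert, Jalowy and Kabluchko [HJK, Theorems 2.1 and 2.2]. They define $u_t^*$ as the saddle point at whose height the sublevel sets of $G$ first connect $-i\infty$ to $+i\infty$ [HJK, Lemma 3.10]. That height is $\inf_\gamma M_\gamma$, so their $u_t^*$ is ours. Their paths end on the imaginary axis, but any vertical path can be joined to that axis far out without raising $M_\gamma(z)$.

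To my knowledge, theirs is the only previous proof. It adapts the saddle point analysis of Bøgvad, Hägg and Shapiro [BHS] for derivatives of polynomial powers. For real $\lambda_j$ and $t>0$, the limit was already known to be a free convolution [K, VW]. Jalowy's recent theorem on independent random zeros [J] assumes a Lipschitz initial Stieltjes transform and small time, so it does not cover atomic initial measures.

### What is new

The difficulty is to exclude cancellation in an oscillatory integral. In [HJK] this is done by evaluating the integral asymptotically. That route needs:

- an exceptional set of points $z$, which must be shown to be negligible;
- Morse theory on a manifold with boundary, to build a contour through the right saddle point;
- the saddle point method;
- Walsh's composition theorem, Hermite polynomial estimates and a compactness theorem for subharmonic functions, to pass to measures;
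- a stability lemma for the choice of saddle point.

We bound the integral from below by duality and need none of these steps. The convergence proof in Sections 2 and 3 treats all $z$ alike and never mentions a saddle point. It bounds the maximum of $|q_n|$ on a small disc, and so bypasses the pointwise asymptotics of [HJK, Proposition 3.9].

The max–min formula in (2) is also new, as is the validity of (2) at every point, including points of the support. Formula (2) makes $U_t$ continuous, which leads quickly to (c) and (d) in Section 4. Section 5, which is not needed for the Theorem, deduces the other four theorems of [HJK, Section 2].

The individual ingredients are known. Lemma 1 uses the induction of Heilmann and Lieb [HL], on a recursion that also appears in [J]. Lemma 2 is a form of the Hex theorem [G]. Lemma 3 is a case of the principle that a bilinear concomitant equals an intersection number [Be, Proposition 3.1], and a closely related calculation appears in [BK, §2.3]. Section 4.1 is the usual mountain pass argument [AR]. We prove all of these below.

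Besides standard facts of complex analysis and weak convergence, we use only the following form of Brouwer's fixed point theorem.

**Poincaré–Miranda theorem** (see [Ku]). *Let $f_1,f_2$ be continuous real functions on a closed square. Suppose that $f_1\le0$ on the left side, $f_1\ge0$ on the right side, $f_2\le0$ on the bottom and $f_2\ge0$ on the top. Then $f_1$ and $f_2$ have a common zero.*

## 2. Three lemmas

Until Section 4.4 we fix $t>0$.

**Lemma 1.** *Every zero of $q_n$ lies within distance $2\sqrt t$ of some $\lambda_j$.*

*Proof.* Suppose that $|z-\lambda_j|\ge2\sqrt t$ for all $j$. For every polynomial $Q$, the Leibniz rule gives
$$H[(u-a)Q](z)=(z-a)\,HQ(z)-s\,H[Q'](z).\tag{3}$$
We claim that $|H[(u-a)Q](z)|\ge\sqrt t\,|HQ(z)|$ whenever $(u-a)Q$ divides $P^n$.

Use induction on $\deg Q$. The derivative $Q'$ is a sum of fewer than $N$ terms $Q/(u-b)$, one for each zero $b$ of $Q$ counted with multiplicity. The sum is empty if $Q$ is constant. By the induction hypothesis,
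$$s\,|H[Q'](z)|\le sN\,t^{-1/2}|HQ(z)|=\sqrt t\,|HQ(z)|,$$
and (3) proves the claim. Applying the claim $N$ times gives $|q_n(z)|\ge t^{N/2}>0$. ∎

**Lemma 2.** *For every $z$, we have $\inf_\gamma M_\gamma(z)\le\sup_\beta L_\beta(z)$.*

*Proof.* Otherwise choose $a,b$ with $\sup_\beta L_\beta(z)<a<b<\inf_\gamma M_\gamma(z)$. Write $G=G(z,\cdot)$.

By (1), $tG_x=x+O(1)$ and $tG_y=-y+O(1)$ at infinity. So for some large $R$, the function $G$ increases with $|x|$ when $|x|\ge R$ and decreases with $|y|$ when $|y|\ge R$. In the square $[-R,R]^2$ consider the relatively open sets
$$A_1=\{G>a\},\qquad A_2=\{G<b\}.$$

No component of $A_1$ meets both the left and the right side. Indeed, a polygonal path in $A_1$ joining these sides, extended by two rays, would be a horizontal path with $L_\beta(z)\ge a$. Likewise, no component of $A_2$ meets both the bottom and the top.

Put $f_1=\pm(e^G-e^a)_+$, with the plus sign exactly on the components of $A_1$ that meet the right side. Put $f_2=\pm(e^b-e^G)_+$, with the plus sign exactly on the components of $A_2$ that meet the top. These functions are continuous and satisfy the Poincaré–Miranda conditions. At a common zero we have $b\le G\le a$, a contradiction. ∎

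**Lemma 3.** *Let $f(u)=Q(u)e^{(u-z)^2/(2s)}$, where $Q$ is a polynomial with no zeros on the horizontal path $\beta$. Put $W=f'/f$. Then*
$$\int_\beta\left(\int_{i\mathbb R}\frac{W(u)-W(v)}{u-v}\,f(u)\,du\right)\frac{dv}{f(v)}=2\pi i.\tag{4}$$

*Proof.* Define
$$\Phi_\pm(v)=\int\frac{f(u)}{u-v}\,du,$$
integrating upwards along any vertical line to the right of $v$ for $\Phi_+$, and to the left of $v$ for $\Phi_-$. The function $f$ has Gaussian decay in vertical strips. So by Cauchy's theorem $\Phi_\pm$ are well-defined entire functions, and $\Phi_+-\Phi_-=2\pi if$.

Integration by parts gives $\Phi_+'(v)=\int f'(u)(u-v)^{-1}du$, so
$$\Phi_+'(v)-W(v)\Phi_+(v)=\int\frac{W(u)-W(v)}{u-v}\,f(u)\,du.$$
The last integrand is entire in $u$, so the line may be moved to $i\mathbb R$. The left side of (4) is therefore $\int_\beta(\Phi_+/f)'\,dv$.

Taking the line $i\mathbb R$ in the definition shows that $\Phi_+$ is bounded on $\operatorname{Re}v\le-1$ and $\Phi_-$ is bounded on $\operatorname{Re}v\ge1$. Also $|f|\to\infty$ at both ends of $\beta$. Hence $\Phi_+/f\to0$ at the left end, and $\Phi_+/f=2\pi i+\Phi_-/f\to2\pi i$ at the right end. ∎

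## 3. Convergence and formula (2)

Fix $z\in\mathbb C$, a vertical path $\gamma$ and a horizontal path $\beta$. The positive constants $c,C$ may depend on these and on $P,t$, but not on $n$.

### 3.1. Upper bound

If $X$ is a standard normal variable, Taylor expansion and $\mathbb EX^{2k}=(2k)!/(2^kk!)$ give $HQ(w)=\mathbb E\,Q(w+i\sqrt sX)$ for every polynomial $Q$. This is an integral over the line $w+i\mathbb R$. By Cauchy's theorem we may replace that line by any vertical path:
$$q_n(w)=\frac1{i\sqrt{2\pi s}}\int_\gamma P(u)^ne^{(u-w)^2/(2s)}\,du.\tag{5}$$
The integrand has modulus $e^{NG(w,u)}\le e^{(N-1)M_\gamma(w)}e^{G(w,u)}$, and $e^G$ is integrable on $\gamma$, locally uniformly in $w$. Thus
$$|q_n(w)|\le C\sqrt N\,e^{NM_\gamma(w)}\qquad\text{for }|w-z|\le1.\tag{6}$$

### 3.2. Lower bound

Put
$$F(u)=P(u)^ne^{(u-z)^2/(2s)},\qquad I_k=\int_{i\mathbb R}(u-z)^kF(u)\,du.$$
Apply Lemma 3 to $f=\Pi F$. Here $W(u)=\frac Nt(u-z)+\sum_j\frac{n\alpha_j+1}{u-\lambda_j}$, so
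$$\frac{W(u)-W(v)}{u-v}\,\Pi(u)=\frac Nt\,\Pi(u)-\sum_j\frac{n\alpha_j+1}{v-\lambda_j}\cdot\frac{\Pi(u)}{u-\lambda_j}.$$
This is a polynomial of degree $d$ in $u-z$. Its coefficients are $O(N)$, uniformly for $v\in\beta$. So the inner integral in (4) has modulus at most $CN\max_{k\le d}|I_k|$.

On $\beta$ we have $1/|f|\le Ce^{-(N-1)L_\beta(z)}e^{-G}$, and $e^{-G}$ is integrable there. Hence (4) yields
$$2\pi\le CN\,e^{-NL_\beta(z)}\max_{k\le d}|I_k|.\tag{7}$$

On the other hand, completing the square and using (5) gives
$$\sum_{k\ge0}I_k\frac{\zeta^k}{k!}=\int_{i\mathbb R}e^{\zeta(u-z)}F(u)\,du=i\sqrt{2\pi s}\;e^{-s\zeta^2/2}\,q_n(z-s\zeta).$$
Cauchy's estimate on $|\zeta|=1$ shows that $|I_k|\le CN^{-1/2}\max_{|w-z|\le s}|q_n(w)|$ for $k\le d$. Together with (7), this gives
$$\max_{|w-z|\le t/N}|q_n(w)|\ge\frac c{\sqrt N}\,e^{NL_\beta(z)}.\tag{8}$$

### 3.3. Passing to the limit

By Lemma 1, all the $\mu_{n,t}$ are supported in one compact set. Let $\mu$ be any subsequential weak limit, and let $U$ be its logarithmic potential. For $0<\delta\le1$,
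$$\int\log\max(|z-\xi|,\delta)\,d\mu_{n,t}(\xi)\le\frac1N\log\max_{|w-z|\le\delta}|q_n(w)|\le\int\log(|z-\xi|+\delta)\,d\mu_{n,t}(\xi).$$
The first inequality holds because its left side is the mean of $\frac1N\log|q_n|$ over the circle $|w-z|=\delta$. The second is the triangle inequality.

Both integrands are continuous. Passing to the limit along the subsequence and using (6) and (8), we obtain
$$U(z)\le\max_{|w-z|\le\delta}M_\gamma(w),\qquad L_\beta(z)\le\int\log(|z-\xi|+\delta)\,d\mu(\xi).$$
Letting $\delta\downarrow0$ gives
$$L_\beta(z)\le U(z)\le M_\gamma(z).$$
This holds for all $z$, $\beta$ and $\gamma$. By Lemma 2, $U=\inf_\gamma M_\gamma=\sup_\beta L_\beta$ everywhere.

So $\mu=\frac1{2\pi}\Delta U$ does not depend on the subsequence. Therefore $\mu_{n,t}$ converges weakly to a compactly supported probability measure $\mu_t$, and (2) holds.

By (2), $U_t$ is finite and is both an infimum and a supremum of continuous functions. Hence **$U_t$ is continuous**.

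## 4. Description of the limit

### 4.1. Proof of (b)

Fix $z$, write $G=G(z,\cdot)$, and suppose that $h=U_t(z)$ is not the height of a saddle point. Choose $\varepsilon>0$ so that $[h-2\varepsilon,h+2\varepsilon]$ contains no such height. Let $\chi\ge0$ be a smooth function supported in this interval and equal to $1$ on $[h-\varepsilon,h+\varepsilon]$.

The vector field $-\chi(G)\nabla G/|\nabla G|^2$, extended by zero at the saddle points and the $\lambda_j$, is smooth on $\mathbb C$. It is bounded, because $|\nabla G|\to\infty$ at infinity by (1). Along its flow, $G$ decreases at rate $\chi(G)$.

Take $\gamma$ with $M_\gamma(z)\le h+\varepsilon$ and let it flow for time $2\varepsilon$. Its far ends do not move, so the result is again a vertical path. On this path $G\le h-\varepsilon$, contradicting (2). ∎

### 4.2. Proof of (c)

Near any point outside $B$, the saddle points are distinct holomorphic functions $u_1(z),\dots,u_{d+1}(z)$. Their heights $h_j(z)=G(z,u_j(z))$ are harmonic. Since the $u$-gradient of $G$ vanishes at $u_j$, the chain rule gives
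$$2\,\partial_zh_j(z)=\frac{z-u_j(z)}t.\tag{9}$$

Let $z_0\in\mathcal D_t$. The numbers $h_j(z_0)$ are distinct, $U_t$ is continuous, and $U_t(z)\in\{h_1(z),\dots,h_{d+1}(z)\}$ by (b). So $U_t=h_j$ and $u_t^*=u_j$ near $z_0$, for a single index $j$. In particular $U_t$ is harmonic near $z_0$, and therefore
$$\operatorname{supp}\mu_t\subset\mathbb C\setminus\mathcal D_t.$$

Off the support we have $m_t=2\partial_zU_t$, so (9) gives $m_t=(z-u_t^*)/t$ on $\mathcal D_t$. Substituting $u_t^*=z-tm_t$ into $T(u_t^*)=z$ gives the self-consistent equation. ∎

### 4.3. Proof of (d)

Fix $z_0\notin\mathcal D_t$ and substitute $z=z_0+\zeta^k$, where $k=(d+1)!$. A small loop around $z_0$ permutes the saddle points, so $k$ such loops return each one to itself. The $u_j$ are thus single-valued holomorphic functions of small $\zeta\ne0$. They are bounded, so they extend holomorphically to $\zeta=0$. Their values there are the saddle points for $z_0$, listed with multiplicity.

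For $i\ne j$, the function $h_i-h_j$ is therefore harmonic near $\zeta=0$, and it is nonconstant by (9). Since $z_0\notin\mathcal D_t$, at least one of these differences vanishes at $0$. Each one that does equals $\operatorname{Re}\eta^r$ for some $r\ge1$ and some local conformal coordinate $\eta$. Its zero set near $0$ then consists of $2r$ analytic arcs issuing from $0$. The other differences have no zeros near $0$.

Mapping back to the $z$-plane, we see that near $z_0$ the set $\mathbb C\setminus\mathcal D_t$ is a finite union of analytic arcs with endpoint $z_0$. Since $\operatorname{supp}\mu_t$ is a compact subset of $\mathbb C\setminus\mathcal D_t$, this proves (d). ∎

### 4.4. Proof of (a)

For $t>0$, convergence was proved in Section 3, and the support has zero area by (d). For $t=0$ we have $\mu_{n,0}=\sum_jp_j\delta_{\lambda_j}$ for all $n$. For $t=|t|e^{i\theta}\ne0$, put $\omega=e^{i\theta/2}$. The chain rule gives
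$$e^{-\frac{|t|}{2N}\partial_z^2}\big[P(\omega z)^n\big]=q_n(\omega z).$$
Up to a constant factor, $P(\omega z)$ is monic, so this reduces (a) to positive time and proves the rotation statement. The proof of the Theorem is complete. ∎

## 5. The other theorems of [HJK]

Part (b) also gives short proofs of [HJK, Theorems 2.6–2.9]. Let $\mathsf{sc}$ be the semicircle law on $[-2,2]$.

**Corollary.**

1. *As $t\to\infty$, the image of $\mu_t$ under $\xi\mapsto\xi/\sqrt t$ tends weakly to $\mathsf{sc}$. As $t\downarrow0$, its image under $\xi\mapsto(\xi-\lambda_j)/\sqrt{tp_j}$ tends vaguely to $p_j\,\mathsf{sc}$.*
2. *Let $K$ be a closed disc centred at $\sum_jp_j\lambda_j$. For large $t$ and all $z\in K$, the value $U_t(z)$ is the largest saddle height. Moreover, $K\cap\operatorname{supp}\mu_t$ is a single smooth arc, which tends in the Hausdorff metric to the horizontal diameter of $K$.*
3. *For complex $t\ne0$ and $z\in\mathcal D_t$, with Wirtinger derivatives,*
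$$\partial_tU_t=-(\partial_zU_t)^2,\qquad\partial_tm_t=-m_t\,\partial_zm_t,\qquad\partial_{\bar t}m_t=-\overline{m_t}\,\partial_z\overline{m_t}.$$

*Proof of 1.* For $P(u)=u$ and $t=1$, the $q_n$ are rescaled Hermite polynomials, whose zero distributions classically tend to $\mathsf{sc}$. So the potential $\Psi$ of $\mathsf{sc}$ is given by (2) with
$$G_0(z,u)=\log|u|+\tfrac12\operatorname{Re}(u-z)^2.$$
In that formula we may restrict to paths that avoid $0$ and have no ray on a coordinate axis. To see this, make a small detour around $0$ and shift the rays far out.

Substitute $\sqrt t\,z,\sqrt t\,u$ for $z,u$ in the first case, and $\lambda_j+\sqrt{tp_j}\,z,\ \lambda_j+\sqrt{tp_j}\,u$ in the second. Up to an additive constant, $G$ in the first case and $G/p_j$ in the second becomes $G_0+V_t$, where respectively
$$V_t(u)=\sum_kp_k\log\Big|1-\frac{\lambda_k}{\sqrt t\,u}\Big|,\qquad V_t(u)=\sum_{k\ne j}\frac{p_k}{p_j}\log\Big|1-\frac u{a_k}\Big|,\quad a_k=\frac{\lambda_k-\lambda_j}{\sqrt{tp_j}}.$$

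On each path of the restricted kind, $V_t\to0$ locally uniformly, and eventually $|V_t(u)|\le C(1+|u|)$. This is clear in the first case. In the second, $a_k\to\infty$ along a fixed half-line from $0$. So $a_k$ eventually stays at distance at least some $\rho>0$ from the path and from $0$, and then $\big|\log|1-u/a_k|\big|\le|u|/\rho$ on the path.

The quadratic term dominates $V_t$ at infinity. Hence $\max_\gamma(G_0+V_t)\to\max_\gamma G_0$ and $\min_\beta(G_0+V_t)\to\min_\beta G_0$. By (2), the correspondingly normalised potentials tend pointwise to $\Psi$. One fixed pair of paths bounds them locally uniformly, so they also converge in $L^1_{\rm loc}$. Taking Laplacians gives vague convergence in both cases. In the first case the limit has mass one, so the convergence is weak.

*Proof of 2.* Translate so that $\sum_jp_j\lambda_j=0$, and put $\varepsilon=t^{-1/2}$ and $w=\varepsilon u$. Then $G+\log\varepsilon$ equals
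$$\widetilde G=\sum_jp_j\log|w-\varepsilon\lambda_j|+\tfrac12\operatorname{Re}(w-\varepsilon z)^2.$$
All estimates below are locally uniform in $z$. The saddle points are the roots of a monic polynomial in $w$ that tends to $w^{d-1}(w^2+1)$ as $\varepsilon\to0$. So $d-1$ of them tend to $0$, and their $\widetilde G$-heights tend to $-\infty$.

The other two, $w_\pm=\pm i+O(\varepsilon)$, are holomorphic in $(\varepsilon,z)$. Since $\partial_\varepsilon\widetilde G=\pm\operatorname{Im}z$ at $\varepsilon=0$, $w=\pm i$, their heights are
$$h_\pm(z)=-\tfrac12\pm\varepsilon\operatorname{Im}z+O(\varepsilon^2).$$

On the horizontal line through $w_\pm$, the second derivative of $\widetilde G$ is $1-\sum_jp_j\operatorname{Re}(w-\varepsilon\lambda_j)^{-2}$. This is positive for small $\varepsilon$, because $\operatorname{Re}(x+iy)^{-2}\le1/(8y^2)$. So the minimum of $\widetilde G$ on that line is $h_\pm$, and (2) gives $U_t+\log\varepsilon\ge\max(h_+,h_-)$. Equality holds by (b), since no saddle point is higher.

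Thus, near $K$, the support is the set $\{h_+=h_-\}$. The harmonic functions $(h_+-h_-)/(2\varepsilon)$ tend to $\operatorname{Im}z$ with all derivatives. So this set is a graph $\operatorname{Im}z=\varphi_t(\operatorname{Re}z)$ with $\varphi_t\to0$ in $C^2$. For large $t$ the function $x^2+\varphi_t(x)^2$ is convex, so the graph meets $K$ in a single arc, which tends to the diameter.

*Proof of 3.* By Section 4.4, part (b) holds for $t=|t|e^{i\theta}$ with all paths multiplied by $e^{i\theta/2}$. The two halves of (2) show that $U_t(z)$ is jointly upper and lower semicontinuous in $(z,t)$. As in Section 4.2, near a point with $z\in\mathcal D_t$ we therefore have $U_t(z)=G(z,u)$ for a single holomorphic saddle point $u=u(z,t)$. Differentiating gives
$$\partial_zU_t=\frac{z-u}{2t},\qquad\partial_tU_t=-\frac{(z-u)^2}{4t^2}.$$
This proves the first equation, and applying $2\partial_z$ gives the second. Both sides of the third vanish, because $m_t=(z-u)/t$ is holomorphic in $(z,t)$. ∎

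## References

[AR] A. Ambrosetti and P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.

[Be] M. Bertola, *Biorthogonal polynomials for 2-matrix models with semiclassical potentials*, arXiv:nlin/0605008.

[BHS] R. Bøgvad, C. Hägg and B. Shapiro, *Rodrigues' descendants of a polynomial and Boutroux curves*, Constr. Approx. 59 (2024), 737–798.

[BK] P. M. Bleher and A. B. J. Kuijlaars, *Integral representations for multiple Hermite and multiple Laguerre polynomials*, arXiv:math/0406616.

[G] D. Gale, *The game of Hex and the Brouwer fixed-point theorem*, Amer. Math. Monthly 86 (1979), 818–827.

[HJK] A. Höfert, J. Jalowy and Z. Kabluchko, *Zeros of polynomial powers under the heat flow*, Int. Math. Res. Not. 2026, no. 17, rnag190; arXiv:2512.17808. Numbering follows the arXiv version.

[HL] O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

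[J] J. Jalowy, *Heat flow and repeated differentiation of polynomials with i.i.d. roots*, arXiv:2609.24867.

[K] Z. Kabluchko, *Lee–Yang zeroes of the Curie–Weiss ferromagnet, unitary Hermite polynomials, and the backward heat flow*, Ann. H. Lebesgue 8 (2025), 1–34.

[Ku] W. Kulpa, *The Poincaré–Miranda theorem*, Amer. Math. Monthly 104 (1997), 545–550.

[VW] M. Voit and J. H. C. Woerner, *Limit theorems for Bessel and Dunkl processes of large dimensions and free convolutions*, Stochastic Process. Appl. 143 (2022), 207–253.
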